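\documentclass[twocolumn,aps,prd,amsmath,amssymb]{revtex4-2}
\usepackage{braket}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}

\begin{document}

\title{Hybrid VQE-CVQE algorithm that provably reaches the best sparse energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present a version of the hybrid VQE-CVQE algorithm of Stenger, Hellberg, and Gunlycke that has a proven accuracy. Measurements of a diabatic guiding state seed a subspace, which is then enlarged classically by a Green's-function selection rule. Given an inverse-polynomial gap and overlap, the algorithm matches in polynomial time the lowest energy attainable with any $s$ basis states, whenever that energy lies below the first excited level by a fixed fraction of the gap. This threshold cannot be raised to the level itself. Earlier guarantees for sample-based diagonalization instead bound the error by the spectral width times the discarded ground-state weight. We also prove a gap-free bound with an optimal prefactor, and we show that the number of shots need not grow with the target accuracy. We apply the results to a chain of electrons, and to an oracle problem that the algorithm solves in polynomial time while the original algorithm, sample-based Krylov diagonalization, and all classical algorithms need exponential resources.
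\end{abstract}

\maketitle

\section{Introduction}

Ground-state algorithms with proven accuracy, such as phase estimation~\cite{Kitaev} and adiabatic state preparation~\cite{Farhi}, need circuits that are too deep for present hardware. Shallow alternatives, such as the Variational Quantum Eigensolver (VQE)~\cite{Peruzzo} and its cascaded form (CVQE)~\cite{Gunlycke}, generally lack such proofs. Between them lie sample-based methods~\cite{Kanno,Robledo}, in which a quantum computer proposes basis states and a classical computer diagonalizes the Hamiltonian in their span. The result is a variational upper bound regardless of noise.

Stenger, Hellberg, and Gunlycke~\cite{Stenger} introduced a hybrid VQE-CVQE method of this kind. They sample a guiding state prepared by a few diabatic steps, add all basis states coupled to the samples, and diagonalize. Their analysis bounds the result by the guiding-state energy plus a statistical error of order $N_S^{-1/2}$ for $N_S$ shots. A single ideal step conserves energy, so in the setting that worked best on hardware this bound certifies no gain over the initial state. A later study~\cite{Lai} examines the method numerically.

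Guarantees for related methods are usually stated in terms of the spectral width $W$, the overlap $\gamma$ of the guiding state with the ground state, and the ground-state weight $\delta_s$ outside the $s$ most probable basis states. Earlier work falls into three groups. (1) Sample-based Krylov quantum diagonalization (SKQD) converges given a gap, an overlap, and a small $\delta_s$~\cite{Yu,Piccinelli}. The strongest analysis we know, by Rajakumar \emph{et al.}~\cite{Rajakumar}, reaches an error of order $W\delta_s$ and shows that doing so is as hard as factoring. (2) The classical truncated power method~\cite{Yuan} reaches an error of order $W\delta_s/\gamma^2$ without a gap, and its gap-dependent guarantee also needs $\delta_s$ to be small compared with $\gamma^2$~\cite{Rajakumar}. Graph search suffices when the ground state has a support of constant size~\cite{Chin}. (3) Selected configuration interaction~\cite{Huron,Holmes} grows a subspace heuristically and has been seeded with quantum samples~\cite{Miura,Pradeep}. Its standard rules can fail even for exactly sparse ground states~\cite{Kirby}.

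We focus on a more demanding benchmark: the lowest energy $E^{(s)}$ of any state supported on $s$ basis states. With ground-state energy $E_g$ and gap $\Delta$, it satisfies
\begin{equation}
\Delta\,\delta_s\le E^{(s)}-E_g\le \frac{W\delta_s}{1-\delta_s}.
\label{range}
\end{equation}
The guarantees above correspond to the upper end of this range, which exceeds the lower end by a factor of at least $W/\Delta$. Moreover, the best $s$ basis states may include states that are never measured.

In this paper, we add a classical selection step to the algorithm of Ref.~\cite{Stenger} and prove that it matches $E^{(s)}$ using a polynomially larger subspace. The quantum computer only has to capture a constant fraction of the ground-state weight, and $\delta_s$ itself may be a constant. All results are analytical.

\section{Method}

We seek a variational upper bound on the ground-state energy $E_g$ of a Hamiltonian $\hat H$ on a finite-dimensional space with basis $\{\ket n\}$. We assume that each row of $\hat H$ has at most $d$ nonzero entries, which can be listed efficiently, and that the spectrum has been shifted into a known interval $[0,W]$. For a set $\cB$ of basis states, $\hat P_\cB$ is the projector onto its span, $\hat H_\cB$ is the projection of $\hat H$ onto that span, and $E_\cB$ is the lowest eigenvalue of $\hat H_\cB$. Thus $E^{(s)}=\min_{|\cB|\le s}E_\cB$. A normalized state $\ket\phi$ is $s$-sparse if at most $s$ of its amplitudes $\phi_n$ are nonzero, and $E(\phi)$ denotes its energy. Classical cost is counted in arithmetic operations.

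As in Ref.~\cite{Stenger}, we start from the ground state $\ket{\Phi_0}$ of a simple Hamiltonian $\hat H_0$ and prepare the guiding state $\ket{\Psi_0}=\hat U(N_\tau,\Delta\tau)\ket{\Phi_0}$, where
\begin{equation}
\hat U(N_\tau,\Delta\tau)=\mathcal T\prod_{j=1}^{N_\tau}
e^{-i[\hat H_0+(j/N_\tau)(\hat H-\hat H_0)]\Delta\tau}
\label{U}
\end{equation}
and $\mathcal T$ denotes time ordering. Before measuring, we may evolve under $\hat H$ for an additional random time, which we call a hold. The measured states form the set $\cB_0$, and the states coupled to them by $\hat H$ form $\cB_1$. Reference~\cite{Stenger} diagonalizes on $\cA=\cB_0\cup\cB_1$. We use $\cA$ as a seed and enlarge it, so our energy is never higher for the same shots.

To enlarge a set $\cB\supseteq\cA$, we fix a trial energy $z<E_\cB$ and form the Green's function on the span of the seed,
\begin{equation}
\hat G=\hat P_\cA(\hat H_\cB-z)^{-1}\hat P_\cA .
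\end{equation}
Each state $n\notin\cB$ receives the score
\begin{equation}
\begin{split}
r_n&=\bra{\chi_n}\hat G^{-1}\ket{\chi_n},\\
\ket{\chi_n}&=\hat P_\cA(\hat H_\cB-z)^{-1}\hat P_\cB\hat H\ket n .
\end{split}
\label{score}
\end{equation}
At most $d|\cB|$ scores are nonzero. Table~\ref{alg} lists the full procedure.

\begin{table}[t]
\caption{\label{alg}Hybrid algorithm with Green's-function selection. The inputs are the circuit parameters, the number of shots $N_S$, an accuracy $\epsilon$, and a threshold $\rho$, with $0<\epsilon,\rho\le W$.}
\begin{ruledtabular}
\begin{tabular}{l}
1: Prepare $\ket{\Psi_0}$, apply the optional hold, and measure.\\
\qquad Do this $N_S$ times.\\
2: Form the seed $\cA=\cB_0\cup\cB_1$.\\
3: For each multiple $z$ of $\epsilon$ in $[-\epsilon,W+\epsilon]$, set $\cB=\cA$\\
\qquad and perform one run of steps 4--6.\\
4: If $E_\cB\le z+\epsilon$, end the run. It has \emph{succeeded}.\\
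5: If $r_n\le\rho$ for all $n\notin\cB$, end the run. It has \emph{stalled}.\\
6: Add a state with $r_n>\rho$ to $\cB$ and go to step 4.\\
7: Return the lowest $E_\cB$ found in any run, with its set $\cB$.
\end{tabular}
\end{ruledtabular}
\end{table}

The operator $\hat G^{-1}+z$ is L\"owdin's effective Hamiltonian on the seed~\cite{Lowdin}. Conventional selection rules test a candidate against the current lowest eigenvector. Equation~\eqref{score} tests it against every vector on the seed, at energies below the current estimate. It therefore also follows directions that become the lowest only after many additions.

\begin{theorem}\label{T1}
For any seed of size $m\ge1$, every run ends with
\begin{equation}
|\cB|\le m+1+\frac{4mW}{\rho}\ln\frac{2W}{\epsilon}.
\label{size}
\end{equation}

(a) Let $0<\alpha<1$ and $\rho=\alpha\epsilon/s$. For every $s$-sparse state $\ket\phi$ with seed weight $w=\|\hat P_\cA\phi\|^2>0$, the returned energy satisfies
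\begin{equation}
E_\cB-E_g\le\frac{E(\phi)-E_g+2\epsilon}{(1-\alpha)\,w}.
\label{gapfree}
\end{equation}

(b) Suppose that the ground state $\ket{\Psi_g}$ is unique with a gap of at least $\Delta$, that $\|\hat P_\cA\Psi_g\|^2\ge2/3$, and that $E^{(s)}\le E_g+\Delta/2$. For $\rho=\Delta/(8s)$ and $\epsilon\le\Delta/24$, the returned energy satisfies
\begin{equation}
E_\cB\le E^{(s)}+2\epsilon .
\label{best}
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{grow}. Part (a) assumes nothing about the gap or the degeneracy, and $\ket\phi$ need not resemble a ground state. In part (b), the scan over $z$ can be replaced by bisection, which makes the cost polynomial in $d$, $m$, $s$, $W/\Delta$, and $\ln(W/\epsilon)$.

The next theorem supplies the seed.

\begin{theorem}\label{T2}
Suppose that the ground state is unique with a gap of at least $\Delta$, and that $|\!\braket{\Psi_g|\Psi_0}\!|\ge\gamma$. Let $0<\eta<1$.

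(a) Suppose that $\delta_{s_0}\le1/4$. Take
\begin{equation}
N_S=\left\lceil 48\,[s_0+\ln(1/\eta)]/\gamma^2\right\rceil
\label{shots}
\end{equation}
shots with holds of length at most $(4/\Delta)\lceil\log_2(7/\gamma)\rceil$. With probability at least $1-\eta$, this one set of shots has the following two properties. For every $s$ with $E^{(s)}\le E_g+\Delta/2$ and every $\epsilon\le\Delta/24$, the threshold $\rho=\Delta/(8s)$ gives Eq.~\eqref{best}. For every $s\ge s_0$ and every $\epsilon$, the threshold $\rho=\epsilon/(2s)$ gives
\begin{equation}
E_\cB-E_g\le4W\delta_s+6\epsilon .
\label{tail}
\end{equation}

(b) Fix any $0\le\beta<1$ and suppose only that $E^{(s)}\le E_g+\beta\Delta$. Allow each stalled run a constant number of restarts with its final set as the new seed. Then $\mathcal O([s+\ln(1/\eta)]/\gamma^2)$ shots with holds of length $\mathcal O(\Delta^{-1}\ln(2/\gamma))$ give Eq.~\eqref{best} with probability at least $1-\eta$. The classical cost is polynomial in $d$, $N_S$, $s$, $W/\Delta$, and $W/\epsilon$, with a degree that depends on $\beta$.
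\end{theorem}

Appendix~\ref{collect} gives the distribution of the holds and the proof. Equation~\eqref{tail} recovers the accuracy scale of SKQD, and Eq.~\eqref{best} improves it to the best value that $s$ basis states allow. In part (a), neither the circuits nor the number of shots depends on $s$ or $\epsilon$. Appendix~\ref{limits} shows that, for Hamiltonians given by an oracle, no efficient quantum algorithm can improve the factor $1/w$ in Eq.~\eqref{gapfree} or extend Theorem~\ref{T2}(b) to $\beta=1$.

On shallow hardware the hold can be omitted. Let $p_n$ be the distribution that the device actually produces, including noise. For an $s$-sparse state $\ket\phi$ and any set $\cC$, define
\begin{equation}
F=\Big(\sum_{n\in\cC}\sqrt{p_n}\,|\phi_n|\Big)^2 .
\end{equation}
If $N_S\ge4[|\cC|+\ln(1/\eta)]/F$ and $\rho=\epsilon/(2s)$, then with probability at least $1-\eta$,
\begin{equation}
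E_\cB-E_g\le 8\,[E(\phi)-E_g+2\epsilon]/F .
\label{nohold}
\end{equation}
This is also derived in Appendix~\ref{collect}. The guiding state enters only through $F$, which ignores its phases. A diabatic state can therefore be useful even when its energy is high and its overlap is tiny.

\section{Demonstration}

\subsection{Model}

We first consider the model that was run on hardware in Ref.~\cite{Stenger},
\begin{equation}
\hat H=\Delta\mu\sum_{q=0}^{Q-1}q\,\hat n_q
-t\sum_{q=0}^{Q-2}\big(c_q^\dagger c_{q+1}+c_{q+1}^\dagger c_q\big),
\end{equation}
with $N_e$ spinless electrons in $Q$ orbitals and $\Delta\mu,t>0$. The first term is $\hat H_0$, and $\ket{\Phi_0}$ fills the lowest $N_e$ orbitals. The model is classically solvable. We use it to show why one diabatic step can suffice. Let $\theta=t/\Delta\mu$ and $L=\min(N_e,Q-N_e)$. The effect of the ends of the chain is controlled by
\begin{equation}
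b=\frac{\sqrt2\,\theta^{L+1}}{(L+1)!},\qquad
h=(1+3\theta)b+3\sqrt{\theta b}.
\end{equation}

\subsection{Sampling with one diabatic step}

\begin{proposition}\label{P1}
Let $h\le1/100$, $N_\tau=1$, and $\Delta\tau=\pi/(3\Delta\mu)$. Then the gap is at least $\Delta\mu/2$, and
\begin{gather}
\sum_n\big(|\!\braket{n|\Psi_0}\!|-|\!\braket{n|\Psi_g}\!|\big)^2\le h^2,
\label{hell}\\
|\!\braket{\Psi_g|\Psi_0}\!|\le e^{-\theta^2/2}+h .
\label{ovl}
\end{gather}
Let $s_0=\exp[\pi\sqrt{2/3}\,(\theta+3/2)]$. With no hold, any $N_S\ge6[s_0+\ln(1/\eta)]$ shots give $\|\hat P_\cA\Psi_g\|^2\ge2/3$ with probability at least $1-\eta$. For integers $M$ with $e^2\theta^2\le M\le L$ and for $s\ge e^{\pi\sqrt{2M/3}}$,
\begin{equation}
E^{(s)}-E_g\le2\theta^2\Delta\mu\,e^{-M}.
\label{chain}
\end{equation}
\end{proposition}

The proof is in Appendix~\ref{diabatic}. For long chains, Theorem~\ref{T1}(b) thus applies after $e^{\mathcal O(\theta+1)}$ shots, independent of $Q$ and $\epsilon$. A guarantee based on the overlap would instead carry a factor $1/\gamma^2\approx e^{\theta^2}$.

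For the parameters $Q=50$, $N_e=25$, and $\Delta\mu=0.2t$ of Ref.~\cite{Stenger}, both $h$ and the right side of Eq.~\eqref{ovl} are below $5\times10^{-4}$. The guiding state is almost orthogonal to the ground state, yet the two have almost the same measurement distribution. The required step is $\Delta\tau\approx5.2/t$, much longer than the value $1/(15t)$ selected there. The proposition concerns the exponential in Eq.~\eqref{U}, and not a single Trotter layer approximating it.

\subsection{A problem that needs both computers}

Our second example shows that the improvement cannot be obtained from a sharper analysis of the earlier algorithms.

\begin{theorem}\label{T3}
For each fixed $k\ge3$ there is a random family of Hamiltonians on $\mathcal O(D)$ qubits, given by an oracle for their rows, with $d,W=\mathcal O(1)$, a known basis state $\ket{\Phi_0}$, and $\hat H_0=-\ket{\Phi_0}\!\bra{\Phi_0}$, such that the following hold for large $D$.

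(a) With $N_\tau=1$, random $\Delta\tau=\mathcal O(D^4)$, and $\mathcal O(D)$ shots, Table~\ref{alg} returns $E_\cB-E_g\le D^{-k}$ in polynomial time with probability at least $0.99$.

(b) Measure the ideal states $\hat U(N_\tau,\Delta\tau)\ket{\Phi_0}$ with any parameters and any number of shots, and then add all coupled states any number of times. If the resulting set has $|\cB|\le2^{D/2}$, then $E_\cB-E_g=\Omega(D^{-2})$.

(c) The set returned by any classical algorithm running in time $2^{o(D)}$ has $E_\cB-E_g\ge1$ with probability $1-o(1)$.

(d) Every ground state has $\delta_s=\Omega(1/D)$ for all $s\le2^{D/2}$.
\end{theorem}

The construction is in Appendix~\ref{sep}. Part (b) covers both the algorithm of Ref.~\cite{Stenger} and SKQD started from $\ket{\Phi_0}$. By part (d), no bound of order $W\delta_s$ certifies the accuracy in part (a), even if the truncated power method is applied after sampling. There is no conflict with the completeness of SKQD shown in Ref.~\cite{Rajakumar}, because the reductions used there replace the Hamiltonian with a different one.

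\section{Conclusion}

We have equipped the hybrid VQE-CVQE algorithm with a selection rule and a proof of convergence. The quantum computer locates a constant fraction of the ground-state weight. The classical computer then matches the best sparse energy, using basis states that need never have been measured. The guarantee holds up to any fixed fraction of the gap, and without a gap it weakens by the optimal factor $1/w$.

The results apply to different kinds of hardware. Equation~\eqref{nohold} holds for whatever distribution a noisy device produces. With enough coherence for a hold, a poor guiding state costs shots but not accuracy.

Some limitations remain. The method is useful only if a sparse state of low energy exists, which is not expected for large systems with extensive correlations. Equation~\eqref{size} is a worst-case bound that can be large, and we have not tested the rule numerically. Finally, Theorem~\ref{T3} is an oracle separation, and we do not know a physical model with the same behavior.

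\appendix

\section{Growing the Subspace}
\label{grow}

We prove Theorem~\ref{T1}. The comparison with a sparse competitor follows the strategy used for greedy convex optimization~\cite{Shalev}, and the determinant count is familiar from the analysis of linear bandits~\cite{Abbasi}. Our addition is to make the eigenvalue problem convex by fixing the amplitudes on the seed, and to treat all values of those amplitudes at once. Write $\hat K=\hat H-z$ and $\hat K_\cB=\hat H_\cB-z$.

\subsection{Length of a run}

As long as a run has not succeeded, $\epsilon\le\hat K_\cB\le2W$. The $m$ eigenvalues of $\hat G$ then lie in $[1/(2W),1/\epsilon]$. Suppose that $n$ is added and the run has still not succeeded. Block inversion shows that $\hat G$ becomes $\hat G+\ket{\chi_n}\!\bra{\chi_n}/\sigma$, where
\begin{equation}
\sigma=\bra n\hat K\ket n-\bra n\hat H\hat P_\cB\hat K_\cB^{-1}\hat P_\cB\hat H\ket n\in(0,2W].
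\end{equation}
Hence $\det\hat G$ is multiplied by
\begin{equation}
1+r_n/\sigma\ge1+\rho/(2W)\ge e^{\rho/(4W)}.
\end{equation}
In total the determinant can grow by at most $(2W/\epsilon)^m$. This allows at most $(4mW/\rho)\ln(2W/\epsilon)$ such additions. One more addition may end the run in success, which gives Eq.~\eqref{size}.

\subsection{Energy at a stall}

\begin{lemma}\label{L1}
Suppose that a run stalls at $\cB$. Let $\ket\phi$ be $s$-sparse, with support $\cC$ and seed weight $w$. Suppose that $\bra y\hat K\ket y\ge\nu\|y\|^2$ for all $\ket y$ supported on $(\cB\cup\cC)\setminus\cA$, where $\nu\ge s\rho$. Then
\begin{equation}
E(\phi)-z\ge(1-s\rho/\nu)\,w\,(E_\cB-z)\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\ket c=\hat P_\cA\ket\phi$ and $\ket x=\hat K_\cB^{-1}\hat G^{-1}\ket c$. The vector $\ket x$ is supported on $\cB$, and
\begin{equation}
\hat P_\cA\ket x=\ket c,\qquad \hat P_\cB\hat K\ket x=\hat G^{-1}\ket c .
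\end{equation}
In particular, $\hat K\ket x$ vanishes on $\cB\setminus\cA$. Define
\begin{equation}
f=\bra x\hat K\ket x=\bra c\hat G^{-1}\ket c .
\end{equation}
Since $\|x\|^2\ge w$, the variational principle gives $f\ge w(E_\cB-z)\ge0$. For $n\notin\cB$, the Cauchy--Schwarz inequality for the positive operator $\hat G^{-1}$ gives
\begin{equation}
|\bra n\hat K\ket x|^2=|\bra{\chi_n}\hat G^{-1}\ket c|^2\le r_nf\le\rho f .
\end{equation}
The vector $\ket y=\ket\phi-\ket x$ is supported on $(\cB\cup\cC)\setminus\cA$ and equals $\ket\phi$ outside $\cB$. Only states in $\cC\setminus\cB$ therefore contribute to $\bra y\hat K\ket x$, and
\begin{equation}
\begin{split}
E(\phi)-z&=f+2\,\mathrm{Re}\bra y\hat K\ket x+\bra y\hat K\ket y\\
&\ge f-\sum_{n\in\cC\setminus\cB}\big(2\sqrt{\rho f}\,|\phi_n|-\nu|\phi_n|^2\big).
\end{split}
\end{equation}
The sum has at most $s$ terms, each at most $\rho f/\nu$. Thus $E(\phi)-z\ge(1-s\rho/\nu)f$.
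\end{proof}

For Theorem~\ref{T1}(a), consider the run with $E_g-2\epsilon<z\le E_g-\epsilon$. If it succeeds, then $E_\cB=E_g$. If it stalls, Lemma~\ref{L1} applies with $\nu=\epsilon$, because $\hat K\ge\epsilon$. It gives
\begin{equation}
(1-\alpha)w(E_\cB-z)\le E(\phi)-E_g+2\epsilon ,
\end{equation}
and Eq.~\eqref{gapfree} follows from $z\le E_g$.

For part (b), we use $\hat H\ge E_g+\Delta(1-\ket{\Psi_g}\!\bra{\Psi_g})$. For any $\ket y$ supported on a set $\cD$, this implies
\begin{equation}
\bra y\hat K\ket y\ge\big[E_g-z+\Delta(1-\|\hat P_\cD\Psi_g\|^2)\big]\|y\|^2 .
\label{convex}
\end{equation}
Take $\cD$ to be the complement of $\cA$. For $z\le E_g+13\Delta/24$, the bracket is at least $\Delta/8=s\rho$. Applying Lemma~\ref{L1} to a state that attains $E^{(s)}$, we find that such a run can stall only if $z\le E^{(s)}$. The run with $E^{(s)}<z\le E^{(s)}+\epsilon$ lies in this range and must therefore succeed. This proves Eq.~\eqref{best}.

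To avoid a fine scan, first run the algorithm with accuracy $\Delta/48$. It returns an energy $E'\le E_g+13\Delta/24$. Every run with accuracy $\epsilon$ and $z\le E'$ then either finds $E_\cB\le z+\epsilon$ or shows that $z\le E^{(s)}$. Bisection on $[0,E']$ reaches Eq.~\eqref{best} after $\mathcal O(\ln(W/\epsilon))$ further runs.

\subsection{Relation to the discarded weight}

An $s$-sparse state has fidelity at most $1-\delta_s$ with $\ket{\Psi_g}$, which gives the lower bound in Eq.~\eqref{range}. For the upper bound, write $\ket{\Psi_g}=\ket x+\ket y$, where $\ket x$ keeps the $s$ largest amplitudes. Since $\hat H-E_g$ annihilates the sum,
\begin{equation}
\bra x(\hat H-E_g)\ket x=\bra y(\hat H-E_g)\ket y\le W\delta_s .
\label{trunc}
\end{equation}
Dividing by $\|x\|^2=1-\delta_s$ gives the claim.

\section{Collecting the Seed}
\label{collect}

\begin{lemma}\label{L2}
Fix a set $\cC$ and take $N_S\ge[|\cC|+\ln(1/\eta)]/u$ independent shots from a distribution $p$. With probability at least $1-\eta$, we have $p(\cC\setminus\cB_0)\le u$.
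\end{lemma}

\begin{proof}
A fixed subset of $\cC$ with probability above $u$ is missed by all shots with probability at most $e^{-uN_S}$. There are at most $2^{|\cC|}$ subsets, and a union bound finishes the proof.
\end{proof}

To obtain Eq.~\eqref{nohold}, split the sum defining $F$ into sampled and unsampled states and apply the Cauchy--Schwarz inequality to each part. This gives $\sqrt F\le\sqrt w+\sqrt u$. With $u=F/4$ we have $w\ge F/4$, and we use Eq.~\eqref{gapfree} with $\alpha=1/2$.

\subsection{The random hold}

Evolution for a random time acts as an energy filter~\cite{Boixo}. Let $0<v<1$ be the ground-state weight in $\cC$ that we are willing to miss. For each shot, draw the hold time $\tau$ as a sum of $\ell=\lceil\log_2[2/(\gamma\sqrt v)]\rceil$ independent variables, each uniform on $[0,4/\Delta]$. For $\omega\ge\Delta$,
\begin{equation}
|\mathbb E\,e^{-i\omega\tau}|=\left|\frac{\sin(2\omega/\Delta)}{2\omega/\Delta}\right|^\ell\le2^{-\ell}\le\frac{\gamma\sqrt v}{2}.
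\end{equation}
The vector $\ket{\bar\Psi}=\mathbb E\,e^{-i(\hat H-E_g)\tau}\ket{\Psi_0}$ is therefore within $\gamma\sqrt v/2$ of $\ket{\Psi_g}\!\braket{\Psi_g|\Psi_0}$. For any set $\cD$, convexity gives
\begin{equation}
\|\hat P_\cD\bar\Psi\|^2\le\mathbb E\,\|\hat P_\cD e^{-i\hat H\tau}\Psi_0\|^2=p(\cD),
\end{equation}
and so
\begin{equation}
\gamma\|\hat P_\cD\Psi_g\|\le\sqrt{p(\cD)}+\gamma\sqrt v/2 .
\label{dominate}
\end{equation}
Now apply Lemma~\ref{L2} with $u=\gamma^2v/4$. After $N_S\ge4[|\cC|+\ln(1/\eta)]/(\gamma^2v)$ shots, with probability at least $1-\eta$,
\begin{equation}
\|\hat P_{\cC\setminus\cB_0}\Psi_g\|^2\le v .
\label{missed}
\end{equation}

The argument tolerates imperfect circuits. An error in the norm of the implemented hold is simply added to the right side of Eq.~\eqref{dominate}, so an error below a small multiple of $\gamma\sqrt v$ changes only the constants. Under stochastic noise that leaves each circuit free of faults with probability at least $\pi_0$, the measured distribution is at least $\pi_0p$, and $N_S/\pi_0$ shots give the same conclusion.

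\subsection{Proof of Theorem~\ref{T2}}

For part (a), let $\cC$ contain the $s_0$ most probable states of $\ket{\Psi_g}$, and take $v=1/12$. The stated shot count and hold length suffice for Eq.~\eqref{missed}. The sampled part of $\cC$ then carries weight at least $3/4-1/12=2/3$, and this event does not involve $s$ or $\epsilon$. Theorem~\ref{T1}(b) gives the first property. For the second, let $\ket\phi$ be the normalized truncation of $\ket{\Psi_g}$ to its $s\ge s_0$ most probable states. It has $w\ge2/3$, and Eq.~\eqref{trunc} gives $E(\phi)-E_g\le4W\delta_s/3$. Equation~\eqref{gapfree} with $\alpha=1/2$ yields Eq.~\eqref{tail}.

For part (b), let $\ket\phi$ attain $E^{(s)}$ and let $\cC$ be its support. Take $v=(1-\beta)/4$ and $\rho=v\Delta/s$, and reduce $\epsilon$ if necessary so that $\epsilon\le v\Delta$. Assume that Eq.~\eqref{missed} holds. At each $z$ we allow $R=\lceil1/v\rceil$ runs. Run $i$ has seed $\cA_i$ and final set $\cA_{i+1}$, with $\cA_1=\cA$.

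Consider $E^{(s)}<z\le E^{(s)}+\epsilon$, so that $z\le E_g+(1-3v)\Delta$, and suppose that all $R$ runs stall. The sets $\cA_{i+1}\setminus\cA_i$ are disjoint, so one of them carries ground-state weight at most $v$. For that $i$, the set $\cD=(\cA_{i+1}\cup\cC)\setminus\cA_i$ carries weight at most $2v$. The bracket in Eq.~\eqref{convex} is then at least $v\Delta=s\rho$. Lemma~\ref{L1} gives $E^{(s)}\ge z$, a contradiction. Hence some run succeeds, which proves Eq.~\eqref{best}.

By Eq.~\eqref{size}, each run multiplies the size of the set by at most $2+(4W/\rho)\ln(2W/\epsilon)$. Since $|\cA|\le(d+1)N_S$ and $R$ is a constant, the cost is polynomial.

\section{Limits on Improving the Bounds}
\label{limits}

We use the fact that a quantum algorithm needs $\Omega(2^{D/2})$ queries to find one marked string among $2^D$ with constant probability~\cite{BBBV}. An algorithm that outputs a set containing the marked string can find it with $|\cB|$ further queries, so it needs time $\Omega(2^{D/2})$.

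First, let $\hat H$ be diagonal, with entry $0$ on the marked state $\ket{n_*}$ and $1$ elsewhere. Let the seed be one unmarked state $\ket{n_0}$. For $0<w<1$, the state $\ket\phi=\sqrt w\ket{n_0}+\sqrt{1-w}\ket{n_*}$ has seed weight $w$ and energy $w$. Every set without $n_*$ has
\begin{equation}
E_\cB-E_g=1=[E(\phi)-E_g]/w .
\end{equation}
The factor $1/w$ in Eq.~\eqref{gapfree} therefore cannot be replaced by a smaller one in polynomial time.

Second, take $D$ qubits and one flag qubit. For flag $0$, let $\hat H=\sum_q(1-\hat\sigma^x_q)/(2D)$. For flag $1$, let $\hat H$ be diagonal, with entry $1/(2D)$ on the marked state and $1$ elsewhere. The ground state is the uniform superposition with flag $0$, so a guiding state with $\gamma=1$ is available. Here $E_g=0$ and $E^{(1)}=\Delta=1/(2D)$, which is the case $\beta=1$. The flag-$0$ block has gap $1/D$, and a state on at most $2^D/4$ basis states has ground-state fidelity at most $1/4$. Any set of that size without the marked state thus has $E_\cB\ge3/(4D)=E^{(1)}+\Delta/2$. Reaching $E^{(1)}+\Delta/4$ takes exponential time.

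\section{One Diabatic Step in the Chain}
\label{diabatic}

We prove Proposition~\ref{P1}. The solution of the infinite chain is known. See Ref.~\cite{Betea} for its ground state, Ref.~\cite{Balducci} for its dynamics, and Ref.~\cite{Eisler} for a related correspondence between tilted ground states and quenches. We recall the solution and then bound the effect of the ends.

\subsection{The infinite chain}

Label a basis state by the partition $\lambda$ in which $\lambda_j$ is the displacement of the $j$th highest electron from its position in $\ket{\Phi_0}$. Let $\hat P$ project onto partitions with at most $N_e$ rows and $Q-N_e$ columns. Up to a constant, $\hat H$ is the restriction to the range of $\hat P$ of
\begin{equation}
\hat H_\infty=\Delta\mu\,\hat N-t(\hat a+\hat a^\dagger).
\end{equation}
Here $\hat N\ket\lambda=|\lambda|\ket\lambda$, and $\hat a^\dagger$ sums over all ways of adding one box. We have $[\hat N,\hat a^\dagger]=\hat a^\dagger$ and $[\hat a,\hat a^\dagger]=1$~\cite{Stanley}. Consequently,
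\begin{equation}
\hat H_\infty=\Delta\mu\,e^{\theta(\hat a^\dagger-\hat a)}\hat Ne^{-\theta(\hat a^\dagger-\hat a)}+E_\infty ,
\end{equation}
with $E_\infty=-\theta^2\Delta\mu$. Define the coherent states
\begin{equation}
\ket\xi=e^{-|\xi|^2/2}\sum_\lambda\frac{\xi^{|\lambda|}f^\lambda}{|\lambda|!}\ket\lambda ,
\end{equation}
where $f^\lambda$ counts the standard Young tableaux of shape $\lambda$. The ground state of $\hat H_\infty$ is $\ket\theta$, and its gap is $\Delta\mu$. Up to a phase, $\ket{\Phi_0}$ evolves into $\ket{\xi(\tau)}$ with $\xi(\tau)=\theta(1-e^{-i\Delta\mu\tau})$. We have $|\xi(\tau)|\le\theta$ for $0\le\tau\le\Delta\tau=\pi/(3\Delta\mu)$, with equality at the end. At that time the amplitudes of $\ket\xi$ and $\ket\theta$ have the same moduli.

\subsection{Finite chains}

In $\ket\xi$, the size $|\lambda|$ is Poisson distributed with mean $|\xi|^2$. Given the size, $\lambda_1$ is distributed as the length of the longest increasing subsequence of a uniformly random permutation~\cite{Schensted}. The expected number of increasing subsequences of length $L+1$ is $|\xi|^{2(L+1)}/[(L+1)!]^2$, which bounds the probability that $\lambda_1>L$. The same bound holds for the number of rows. Therefore
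\begin{equation}
\|(1-\hat P)\ket\xi\|\le b\quad\text{for }|\xi|\le\theta .
\end{equation}
Only the two hopping terms across the ends connect the range of $\hat P$ to its complement, so $\|\hat P\hat H_\infty(1-\hat P)\|\le2t$. Duhamel's formula then gives, for a suitable phase,
\begin{equation}
\|\ket{\Psi_0}-\ket{\xi(\Delta\tau)}\|\le b+2tb\,\Delta\tau\le(1+3\theta)b .
\label{duh}
\end{equation}

Next use $\hat P\ket\theta$ as a trial state. Since
\begin{equation}
\bra\theta\hat P(\hat H_\infty-E_\infty)\hat P\ket\theta=-\bra\theta\hat P\hat H_\infty(1-\hat P)\ket\theta ,
\end{equation}
we have $0\le E_g-E_\infty\le2tb/(1-b^2)\le3\theta b\,\Delta\mu$. By the min-max principle, the first excited level of $\hat H$ is at least $E_\infty+\Delta\mu$. As $3\theta b\le h^2/3$, the gap exceeds $\Delta\mu/2$. The gap of $\hat H_\infty$ also gives $1-|\!\braket{\theta|\Psi_g}\!|^2\le3\theta b$. For a suitable phase,
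\begin{equation}
\|\ket{\Psi_g}-\ket\theta\|\le\sqrt{6\theta b}\le3\sqrt{\theta b}.
\label{gs}
\end{equation}
Equations~\eqref{duh} and \eqref{gs} prove Eq.~\eqref{hell}. Equation~\eqref{ovl} follows from Eq.~\eqref{gs}, because $|\!\braket{\Psi_g|\Psi_0}\!|=|\!\braket{\Psi_g|\Phi_0}\!|$ and $\braket{\theta|\Phi_0}=e^{-\theta^2/2}$.

For every $x>0$, the number of partitions of size at most $M$ is bounded by
\begin{equation}
e^{xM}\prod_{j\ge1}(1-e^{-xj})^{-1}\le e^{xM+\pi^2/(6x)} .
\end{equation}
The minimum of the right side is $e^{\pi\sqrt{2M/3}}$. The set $\cC$ of basis states with $|\lambda|\le\theta^2+3\theta$ thus has at most $s_0$ elements. Chebyshev's inequality and Eq.~\eqref{gs} give $\|\hat P_\cC\Psi_g\|^2\ge(\sqrt{8/9}-h)^2>0.87$. Lemma~\ref{L2} with $u=1/6$ and Eq.~\eqref{hell} bound the unsampled part of this weight by $(\sqrt{1/6}+h)^2<0.18$. The seed weight therefore exceeds $2/3$.

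Finally, truncate $\ket\theta$ to $|\lambda|\le M\le L$. The result lies in the range of $\hat P$ and in the span of the states $(\hat a^\dagger)^j\ket{\Phi_0}$. On that span, $\hat H_\infty-E_\infty=\Delta\mu(\hat a^\dagger-\theta)(\hat a-\theta)$. Only the component of size $M$ survives the action of $\hat a-\theta$, so the unnormalized excess energy is
\begin{equation}
\theta^2\Delta\mu\,e^{-\theta^2}\theta^{2M}/M!\le\theta^2\Delta\mu\,e^{-M}
\end{equation}
for $M\ge e^2\theta^2$. The squared norm is at least $1/2$ by Markov's inequality. Together with $E_g\ge E_\infty$, this proves Eq.~\eqref{chain}.

\section{Construction of the Oracle Problem}
\label{sep}

We prove Theorem~\ref{T3}. The Hamiltonian joins a graph that only a quantum computer can cross efficiently to a block in which the needed basis states are never measured.

\subsection{The Hamiltonian}

The first part is the adjacency matrix $\hat A$ of the welded-tree graph of Childs \emph{et al.}~\cite{Childs}. This graph consists of two binary trees of height $D$ whose leaves are joined by a random alternating cycle. The vertices have random $2D$-bit names, an oracle lists their neighbors, and $\|\hat A\|\le3$. One root is the known state $\ket{\Phi_0}$, and the other is $\ket{\rm exit}$. We use two results of Ref.~\cite{Childs}. (i) For a suitable constant $C$, evolving $\ket{\Phi_0}$ under $\hat A$ for a time uniform in $[0,CD^4]$ and measuring yields the exit with probability $\Omega(1/D)$. (ii) A classical algorithm making at most $2^{D/6}$ queries finds the exit with probability $2^{-\Omega(D)}$.

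The second part consists of a state $o$, a complete binary tree $T$ of depth $D$ with root $u_0$, and two paths $v_0,\dots,v_D$ and $g_1,\dots,g_D$. Define $\hat M\ge0$ on these states through $\omega(x)=\bra x\hat M\ket x$, where
\begin{equation}
\begin{split}
\omega(x)={}&|x_o/\sqrt D-x_{u_0}-x_{v_0}|^2+|x_{u_0}-x_{v_0}-x_{g_1}|^2\\
&+\sum_{n\in T\setminus\{u_0\}}|x_n-x_{n'}/\sqrt2|^2+D^{-k}|x_{g_D}|^2\\
&+\sum_{l=1}^D|x_{v_l}-x_{v_{l-1}}|^2+\sum_{l=2}^D|x_{g_l}-x_{g_{l-1}}|^2
\end{split}
\label{form}
\end{equation}
and $n'$ is the parent of $n$. Each of these states is labeled by the name of the exit followed by an index. Unused labels have zero rows. With $\zeta=D^{-k-3}$, set
\begin{equation}
\hat H=\hat A\oplus(\hat M-4)+\zeta\big(\ket{\rm exit}\!\bra o+\ket o\!\bra{\rm exit}\big).
\end{equation}
The number of entries per row and the norm are $\mathcal O(1)$. We omit the constant shift into $[0,W]$.

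Let $\ket{u_l}$ be the normalized uniform superposition over level $l$ of $T$. The vector $2\sqrt D\ket o+\sum_l(\ket{u_l}+\ket{v_l})$ has $\omega=0$, so
\begin{equation}
-4-\zeta\le E_g\le-4 .
\end{equation}

We also need a lower bound on $\omega$. For a vector $\ket x$ in the second part, let
\begin{equation}
X=\sqrt{D\omega(x)}+|\!\braket{u_D|x}\!|+|x_{g_D}| .
\end{equation}
Summing differences along the $g$ path and using the Cauchy--Schwarz inequality gives $|x_{g_l}|\le X$. Let $\omega_l$ be the part of the tree sum with $n$ on level $l$. Then $|\!\braket{u_l|x}-\braket{u_{l-1}|x}\!|\le\sqrt{\omega_l}$, which gives $|x_{u_0}|\le X$. The norms of $\ket x$ on levels $l$ and $l-1$ also differ by at most $\sqrt{\omega_l}$, so each level has norm at most $2X$. The second term of Eq.~\eqref{form} gives $|x_{v_0}|\le3X$, and hence $|x_{v_l}|\le4X$. The first term gives $|x_o|\le5\sqrt DX$. Adding the squares, we obtain
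\begin{equation}
\|x\|\le\sqrt{46D+20}\,X\le9\sqrt D\,X .
\label{poincare}
\end{equation}

\subsection{Proof of the four claims}

(a) Draw $\Delta\tau$ as in result (i). The coupling $\zeta$ changes the evolved state by at most $\zeta CD^4=\mathcal O(D^{-2})$, and sparse Hamiltonian simulation~\cite{Berry} implements the evolution to that accuracy in polynomial time. Each shot thus yields the exit with probability $\Omega(1/D)$. After $\mathcal O(D)$ shots, $o\in\cB_1\subseteq\cA$ with probability at least $0.99$. Consider
\begin{equation}
\ket\phi=\frac{\sqrt D\ket o+\sum_{l=0}^D\ket{v_l}-\sum_{l=1}^D\ket{g_l}}{\sqrt{3D+1}} .
\end{equation}
This state is $(2D+2)$-sparse and has $w\ge1/4$. Only the term $D^{-k}|x_{g_D}|^2$ contributes to $\omega(\phi)$, so $E(\phi)-E_g\le D^{-k-1}+\zeta$. Theorem~\ref{T1}(a) with $\alpha=1/2$ and $\epsilon=D^{-k-1}$ gives an error $\mathcal O(D^{-k-1})$ in polynomial time.

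(b) Consider the span of the welded-tree vertices, $\ket o$, and the vectors $\ket{u_l}+\ket{v_l}$. It contains $\ket{\Phi_0}$ and is invariant under $\hat H_0$. It is also invariant under $\hat H$. Indeed, the tree terms act on the $\ket{u_l}$ exactly as the $v$-path terms act on the $\ket{v_l}$, the first term of Eq.~\eqref{form} is symmetric in $u_0$ and $v_0$, and the remaining terms annihilate this span. No $g_l$ is therefore ever measured.

Suppose that $g_D$ is present after $j$ rounds of adding coupled states. Then $g_1$ is present after round $j-D+1$, the root $u_0$ after round $j-D+2$, and all of level $D-2$ after round $j$. This contradicts $|\cB|\le2^{D/2}$, so $g_D\notin\cB$. Any normalized $\ket x$ in the second part that is supported on $\cB$ thus has $x_{g_D}=0$ and $|\!\braket{u_D|x}\!|\le2^{-D/4}$. Equation~\eqref{poincare} forces $\omega(x)=\Omega(D^{-2})$. Since $\hat A\ge-3$, we conclude that $E_\cB\ge-4+\Omega(D^{-2})-\zeta$.

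(c) The exit is the only vertex of degree two other than $\Phi_0$, so each row of $\hat H$ can be computed with one query to the graph oracle. A set with no state from the second part has $E_\cB\ge-3\ge E_g+1$. A set with such a state reveals the exit after at most $|\cB|$ further queries. By result (ii), this has probability $o(1)$ for an algorithm running in time $2^{o(D)}$.

(d) Let $\ket x$ be the component of a ground state in the second part. Its energy obeys
\begin{equation}
-4\ge E_g\ge-4+(1-\|x\|^2)+\omega(x)-\zeta .
\end{equation}
Hence $\|x\|^2\ge1-\zeta$, $\omega(x)\le\zeta$, and $|x_{g_D}|^2\le D^k\zeta=D^{-3}$. Equation~\eqref{poincare} then gives $|\!\braket{u_D|x}\!|=\Omega(D^{-1/2})$. Any $2^{D/2}$ basis states contribute at most $2^{-D/4}$ to this overlap, so the remaining states carry weight $\Omega(1/D)$.

\end{document}
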